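\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{THEOREM}[section]
\newtheorem{defn}[thm]{DEFINITION}
\newtheorem{hyp}[thm]{HYPOTHESIS}
\newtheorem{lemma}[thm]{LEMMA}
\newtheorem{prop}[thm]{PROPOSITION}
\numberwithin{equation}{section}

\newcommand{\mA}{{\mathbb A}}
\newcommand{\mK}{{\mathbb K}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mW}{{\mathbb W}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{The minimal set of a generic Kuperberg flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Hurder and Rechtman: the unique minimal set of a generic Kuperberg flow equals both its non-wandering set and the closure of the flow of the notched Reeb cylinder. A first integral of the Wilson flow reduces the problem to the iteration of one map of an annulus, and local estimates for this map give the result. Of the generic hypotheses, only two non-degeneracy conditions at the special points are used.
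\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Seifert asked in 1950 whether a vector field without zeros on $\mS^3$ must have a closed orbit \cite{Seifert1950}. Counter-examples were found by inserting \emph{plugs}, a technique due to Wilson \cite{Wilson1966}. Schweitzer \cite{Schweitzer1974} obtained an example of class $C^1$, and Harrison \cite{Harrison1988} one of class $C^2$. Krystyna Kuperberg settled the smooth case in \cite{Kuperberg1994}.

\begin{thm}[K. Kuperberg]
Each closed oriented $3$-manifold carries a smooth vector field which has neither zeros nor periodic orbits.
\end{thm}

Her plug $\mK$ is made by inserting a modified Wilson Plug $\mW$ into itself. The two periodic orbits in $\mW$ bound an invariant annulus $\cR$, the \emph{Reeb cylinder}, and the insertions cut notches in $\cR$. Let $\fM \subset \mK$ be the closure of the union of the orbits of the Kuperberg flow $\Phi_t$ which meet the notched cylinder. Let $\Omega$ be the non-wandering set of $\Phi_t$. The works closest to this note are:
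\begin{itemize}
\item the accounts of Ghys \cite{Ghys1995} and Matsumoto \cite{Matsumoto1995}, which show that $\Phi_t$ has only one minimal set $\Sigma$; Ghys also sketches a proof that $\Sigma = \fM$ for suitable plugs;
\item the paper of Greg and Krystyna Kuperberg \cite[Theorem~17]{Kuperbergs1996}, where $\Sigma$ is shown to contain the notched cylinder for an explicit analytic plug;
\item the monograph of Hurder and Rechtman \cite{HR2016}, which defines \emph{generic} Kuperberg flows and obtains $\Sigma = \Omega = \fM$ for all of them.
\end{itemize}
This history is surveyed in \cite{HR2021}. The last result is \cite[Theorem~1.3]{HR2016}, and the purpose of this note is to prove it briefly.

\begin{thm}\label{thm-main}
Let $\Phi_t$ be a generic Kuperberg flow or, more generally, a Kuperberg flow which satisfies Hypothesis~\ref{hyp-generic}. Then $\Phi_t$ has exactly one minimal set $\Sigma$, and
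$$\Sigma = \Omega = \fM .$$
\end{thm}

In \cite{HR2016} the equality is deduced from Theorems~16.1 and 17.1 of that work. These draw on a case analysis of trapped orbits, a pseudogroup, and several recursively labeled families of surfaces called propellers. We use none of these, and we quote no result on the dynamics of $\Phi_t$. Instead, we attach to each point a sequence in the base annulus of $\mW$, its \emph{lineage}, by iterating one explicit map. A lineage which stops either leads to $\cR$, or ends at a \emph{root} which identifies the orbit and forces it to wander. A lineage which never stops belongs to a point of $\fM$, by a comparison of two distances. Finally, one derivative estimate shows that every minimal set contains $\fM$.

Several ingredients are borrowed. Lemma~\ref{lem-shortcut} and the last paragraph of the proof of Proposition~\ref{prop-root} are forms of Kuperberg's original arguments. The lineage is a version of the \emph{stack} of \cite[Section~5]{Kuperbergs1996}, and its length plays the role of the level function. Section~\ref{sec-density} follows the plan of \cite[Theorem~17]{Kuperbergs1996}, which is to approximate each point of the middle circle of $\cR$, with estimates in place of explicit formulas. The fine spacing of the returns used there also appears in \cite{Matsumoto1995,HR2016}. Transporting curves of bounded slope, as in Section~\ref{sec-infinite}, is a standard device of hyperbolic dynamics. I have not found the root argument for wandering points, or the comparison in Section~\ref{sec-infinite}, in the literature.

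The monograph goes on to study the lamination structure, entropy and shape of $\fM$. Those are separate theorems, and they are not treated here. It also states the inclusion $\Omega \subset \fM$ separately, under fewer hypotheses \cite[Theorem~1.2]{HR2016}, whereas our proof of that inclusion uses both parts of Hypothesis~\ref{hyp-generic}.

The note is organized as follows. Section~\ref{sec-plug} recalls the construction and Section~\ref{sec-lineage} introduces lineages. Section~\ref{sec-estimates} contains the local estimates, which are applied in Sections~\ref{sec-density} and \ref{sec-infinite}. Section~\ref{sec-proof} completes the proof of Theorem~\ref{thm-main}.

\section{The Kuperberg plug}\label{sec-plug}

In this section we record the properties of the construction in \cite[Sections~2 and 3]{HR2016} that will be used.

Let $\mA = [1,3] \times \mR/2\pi\mZ$ and $\mW = \mA \times [-2,2]$, with coordinates $(r,\theta,z)$. The \emph{Wilson vector field} is
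$$\cW = g(r,z)\, \frac{\partial}{\partial z} + f(r,z)\, \frac{\partial}{\partial \theta} ,$$
where $f$ and $g$ are smooth, $\cW$ is vertical near $\partial \mW$, and:
\begin{itemize}
\item[(W1)] $g$ is even in $z$ and $f$ is odd in $z$;
\item[(W2)] $g \geq 0$ vanishes exactly at $(2,\pm 1)$, and $f(2,-1) > 0$.
\end{itemize}
The radius $r$ is constant on Wilson orbits. The periodic orbits are the circles $\cO_i = \{r=2,\ z=(-1)^i\}$, $i = 1,2$, which bound $\cR = \{r=2,\ |z| \leq 1\}$. If $q \in \mA$ and $r(q) \neq 2$, then by (W1) the orbit starting at $(q,-2)$ ends at $(q,2)$. The non-periodic orbits with $r=2$ spiral from the bottom face to $\cO_1$, from $\cO_1$ to $\cO_2$, or from $\cO_2$ to the top face.

Let $L \subset \mA$ be a union of two disjoint closed disks $L_1, L_2$, and set $D = L \times [-2,2]$. The two insertions together form a smooth embedding $\sigma \colon D \to \mW$, with image disjoint from $D$. We write $\sigma^{\pm}(q) = \sigma(q,\pm 2)$. The embedding satisfies:
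\begin{itemize}
\item[(K1)] each segment $\{q\} \times [-2,2]$ is mapped to a Wilson arc running from $\sigma^-(q)$ to $\sigma^+(q)$, and the faces $\sigma^{\pm}(L)$ are transverse to $\cW$;
\item[(K2)] $L_i$ has an interior point $a_i$ with $r(a_i) = 2$ such that the \emph{special point} $p_i = \sigma^-(a_i)$ lies on $\cO_i$;
\item[(K3)] (\emph{Radius Inequality}) $r(\sigma^-(q)) < r(q)$ for all $q \in L - \{a_1,a_2\}$.
\end{itemize}
Let $E = \sigma^-(L)$ be the entry face, and let $\mW' = \mW - \sigma(L \times (-2,2))$.

The plug $\mK$ is the quotient of $\mW$ by the relation $x \sim \sigma(x)$, with quotient map $\tau$. Then $\tau(\mW') = \mK$, and the only identifications in $\mW'$ are $(q,\pm 2) \sim \sigma^{\pm}(q)$. Conditions along $\partial L$, which we do not need, make $\mK$ a manifold with a smooth flow $\Phi_t$. The orbits of $\Phi_t$ are the images of Wilson arcs in $\mW'$, joined by the following rules:
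\begin{itemize}
\item (\emph{entry}) on reaching $\sigma^-(q)$, continue from $(q,-2)$;
\item (\emph{exit}) on reaching $(q,2)$ with $q \in L$, continue from $\sigma^+(q)$.
\end{itemize}
An orbit which reaches $(q,2)$ with $q \notin L$ leaves the plug.

The set $\fM$ is the closure of the union of the orbits through $\tau(\cR - \sigma(D))$, and so it contains $\tau(\cR \cap \mW')$. A point is in $\Omega$ if each neighborhood $V$ of it meets $\Phi_t(V)$ for arbitrarily large $t$. The set $\Omega$ is invariant. Its orbits are defined for all time, since if an orbit leaves the plug in either direction, then nearby orbits do so in bounded time.

\begin{hyp}\label{hyp-generic}
We assume that:
\begin{itemize}
\item[(G1)] the Hessian of $g$ at $(2,-1)$ is positive definite;
\item[(G2)] on the curve $E \cap \{r=2\}$, the minima of $r \circ (\sigma^-)^{-1}$ at $p_1$ and $p_2$ are non-degenerate.
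\end{itemize}
\end{hyp}

Every generic flow satisfies these conditions. Indeed, (G1) is part of \cite[Hypothesis~12.2]{HR2016}, and (G2) is the second derivative condition of \cite[Hypothesis~17.2]{HR2016}, taken only at the special points.

\begin{lemma}\label{lem-shortcut}
Let $O$ be a Wilson orbit with $r \geq 2$. Then $\tau(O \cap \mW')$ lies in a single orbit of $\Phi_t$. If $O$ is not periodic, its arcs are traversed in order.
\end{lemma}

\begin{proof}
We claim that if $q \in L$ and $r(q) > 2$, then $\Phi_t$ carries $\tau(q,-2)$ forward to $\tau(q,2)$. Fix $\e > 0$. By (K3) and compactness, there is $\eta > 0$ with $r(q') \geq r(\sigma^-(q')) + \eta$ whenever $r(q') \geq 2+\e$. For $r(q) \geq 2+\e$ we use downward induction on $r(q)$, in steps of $\eta$. The Wilson orbit from $(q,-2)$ to $(q,2)$ meets $E$ in finitely many points $\sigma^-(q')$, and each has $r(q') \geq r(q) + \eta$. By induction, the flow goes from $\tau(\sigma^-(q')) = \tau(q',-2)$ to $\tau(q',2) = \tau(\sigma^+(q'))$, where it resumes the same Wilson orbit. This proves the claim.

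The gaps in $O \cap \mW'$ are arcs $\sigma(\{q'\} \times (-2,2))$. By (K3) and the claim, the flow bridges each gap with $q' \neq a_1,a_2$. The gap with $q' = a_i$ is a single arc of the circle $\cO_i$, which does not disconnect it.
\end{proof}

\section{Lineages and wandering points}\label{sec-lineage}

In this section we encode the orbits of $\Phi_t$ by a map of the annulus, and use the encoding to find the wandering points. On $\mW - \cR$ define
$$T(r,z) = \int_{-2}^{-|z|} \frac{f(r,v)}{g(r,v)}\, dv , \qquad b(r,\theta,z) = \big(r,\ \theta - T(r,z)\big) \in \mA .$$
By (W1), $T$ is smooth and $T_z = f/g$. Thus $b$ is a submersion which is constant on Wilson orbits, and $b(q,\pm 2) = q$. Its fibers with $r \neq 2$ are single orbits. Set
$$\Gamma = \{ q \in L \mid \sigma^-(q) \in \cR\} , \qquad S = b \circ \sigma^- = b \circ \sigma^+ \colon L - \Gamma \to \mA .$$
The set $\Gamma$ is compact and contains $a_1, a_2$. The map $S$ is continuous, is locally injective by (K1), and strictly decreases $r$ by (K3).

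\begin{defn}
The \emph{lineage} of $x \in \mW' - \cR$ is the sequence $q_0 = b(x)$, $q_{k+1} = S(q_k)$, continued for as long as $q_k \in L - \Gamma$. Points of $\cR \cap \mW'$ have the empty lineage. There are three possibilities:
\begin{enumerate}
\item the lineage is empty or ends in $\Gamma$, and we say that $x$ has \emph{Reeb type};
\item the lineage ends at a point outside $L$, called the \emph{root} of $x$;
\item the lineage is infinite.
\end{enumerate}
\end{defn}

The lineage is constant on Wilson arcs. For $q \in L$, the lineage of $(q,\pm 2)$ is $q$ followed by the lineage of $\sigma^{\pm}(q)$. So an entry adds a first term, and an exit deletes the first term. In particular, which of the three cases holds, and the root if there is one, depend only on the $\Phi_t$-orbit.

\begin{lemma}\label{lem-lineage}
Let $x \in \mW'$.
\begin{enumerate}
\item If $x$ has Reeb type, then the orbit of $\tau(x)$ meets $\tau(\cR \cap \mW')$.
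\item If $x$ has infinite lineage $(q_k)$, then $q_k \to \{a_1,a_2\}$, $r(q_k)$ decreases to $2$, and all the points $\tau(q_k,-2)$ are on the orbit of $\tau(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (2), the differences $r(q_k) - r(\sigma^-(q_k)) = r(q_k) - r(q_{k+1})$ tend to $0$. Then (K3) and compactness give $q_k \to \{a_1,a_2\}$. So in both cases all terms of the lineage have $r \geq 2$. If the lineage is not empty, the Wilson orbit of $x$ contains one of the points $(q_0,\pm 2)$, and it contains both if $r(q_0) > 2$. By Lemma~\ref{lem-shortcut}, the corresponding point $\tau(q_0,\pm 2) = \tau(\sigma^{\pm}(q_0))$ is on the orbit of $\tau(x)$. The lineage of $\sigma^{\pm}(q_0)$ is $q_1,q_2,\ldots$, and both assertions follow by induction.
\end{proof}

\begin{prop}\label{prop-root}
If $x \in \mW'$ has a root, then $\tau(x) \notin \Omega$.
\end{prop}

\begin{proof}
Suppose that $\tau(x) \in \Omega$. Its orbit cannot remain in $\tau(D)$: no Wilson orbit stays in $D$ forever, and just after an exit the orbit is outside $\tau(D)$. So we may assume that $x \notin D \cup \sigma(D)$. Let $q_0,\ldots,q_n$ be its lineage, and let $U$ be a small transversal to $\cW$ through $x$.

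As $L$ and $\Gamma$ are closed, the lineage of each $y \in U$ has terms close to $q_0,\ldots,q_m$ for some $m = m(y) \leq n$, and it ends at a root $S^m(b(y))$. The radii $r(q_j)$ are distinct, so this root determines $m$. The maps $b|U$ and $S$ are locally injective, so it also determines $y$. Therefore an orbit contains at most one point of $\tau(U)$. Since $\tau(x) \in \Omega$, some orbit returns to $\tau(U)$, and this orbit must be periodic.

On this periodic orbit, consider the Wilson arcs whose lineage is shortest. Unless it is already closed, such an arc ends with an entry at some $\sigma^-(q)$, which adds the term $q$. The lineage is next shortest when that term is deleted, which happens by an exit at $(q,2)$. So the next such arc starts at $\sigma^+(q)$. By (K1), these arcs lie on one periodic Wilson orbit. That orbit is in $\cR$, so its points have no root, which is a contradiction.
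\end{proof}

\section{Estimates near the special points}\label{sec-estimates}

In this section we estimate the two factors of $S = b \circ \sigma^-$. We write $A \lesssim B$ if $A \leq CB$ for a constant $C$ depending only on the plug, and $A \asymp B$ if $A \lesssim B \lesssim A$.

Near $p_i$, the face $E$ is a graph $\theta = \vartheta(\rho,u)$ over the coordinates
$$\rho = r-2, \qquad u = 1 - |z| ,$$
and $E \cap \cR$ is the half-line $\{\rho = 0,\ u \geq 0\}$. On $\mA$ we use the coordinates $(\rho,\theta)$, treating $\theta$ as a real variable. All distances are taken in the maximum norm. The distances from $x = (\rho,u)$ to $p_i$ and to the half-line are
$$|x| = \max\{|\rho|,|u|\} , \qquad \delta(x) = \max\{|\rho|,-u\} .$$
Define functions $R$, $\Theta$, $P$ and $T_0$ by
$$(\sigma^-)^{-1}(x) = (R(x),\Theta(x)), \qquad b(x) = (\rho,P(x)), \qquad T_0(\rho) = T(2+\rho,0) .$$
The following lemmas hold for $|x|$ small, at either special point.

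\begin{lemma}\label{lem-R}
At the origin, $R_\rho = 1$, $R_u = 0$, $\Theta_u \neq 0$ and $\alpha = R_{uu} > 0$. For $\rho \geq 0$,
$$R \asymp \rho + u^2 , \qquad R_u = \alpha u + O(\rho + u^2) .$$
\end{lemma}

\begin{proof}
By (K2) and (K3), $R - \rho$ has a minimum at the origin, so $dR = d\rho$ there. Then $\Theta_u \neq 0$ because $(R,\Theta)$ is a diffeomorphism, and $\alpha > 0$ by (G2). The rest is Taylor's formula.
\end{proof}

\begin{lemma}\label{lem-P}
Off the half-line, $-P_u \asymp |x|^{-2}$ and $|P_\rho| \lesssim \delta(x)^{-2}$. For $\rho > 0$ we have $-T_0'(\rho) \asymp \rho^{-2}$, and
$$P_\rho = \omega + O(|x|^{-2}) , \qquad \text{where} \quad \omega = \begin{cases} -T_0'(\rho) & \text{if } u > 0, \\ 0 & \text{if } u \leq 0. \end{cases}$$
\end{lemma}

\begin{proof}
Let $h(\rho,v) = (f/g)(2+\rho,v-1)$ for $|v| \leq 1$. Then
$$P = \vartheta - \int_{-1}^{u} h(\rho,v)\, dv , \qquad T_0 = \int_{-1}^{1} h(\rho,v)\, dv .$$
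By (G1) and (W2), $g(2+\rho,v-1) \asymp \rho^2+v^2$. Hence $h \asymp (\rho^2+v^2)^{-1}$ near the origin, which gives the estimate for $P_u$. We also get $|h_\rho| \lesssim \max\{|\rho|,|v|\}^{-3}$, and so
$$\int_{-1}^{u} |h_\rho|\, dv \lesssim \delta(x)^{-2} , \qquad \int_{u}^{1} |h_\rho|\, dv \lesssim |x|^{-2} \quad \text{if } u > 0 .$$
Since $\delta(x) = |x|$ for $u \leq 0$, both assertions on $P_\rho$ follow.

Let $Q$ be the quadratic Taylor polynomial of $g$ at $(2,-1)$. Substituting $v = \rho t$ and using dominated convergence, we find as $\rho \downarrow 0$ that
$$\rho^2\, T_0'(\rho) \longrightarrow f(2,-1) \int_{\mR} \partial_\rho (1/Q)(1,t)\, dt = - f(2,-1) \int_{\mR} \frac{dt}{Q(1,t)} < 0 .$$
The equality holds because $\int_{\mR} dt/Q(\rho,t)$ is homogeneous of degree $-1$ in $\rho > 0$.
\end{proof}

\section{The closures of the special orbits}\label{sec-density}

In this section we follow one orbit past $\cO_1$, and show that the orbits it feeds through the insertion spread around the whole Reeb cylinder.

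\begin{prop}\label{prop-density}
If a closed invariant set $Z \subset \mK$ contains $\tau(p_1)$ or $\tau(p_2)$, then $\fM \subset Z$.
\end{prop}

\begin{proof}
Call a Wilson orbit $O \subset \{r \geq 2\}$ a \emph{$Z$-orbit} if $\tau(O \cap \mW') \subset Z$. By Lemma~\ref{lem-shortcut}, if a $Z$-orbit passes through $\sigma^-(q)$, then the Wilson orbit of $(q,-2)$ is again a $Z$-orbit. Similarly, if $\tau(p_i) \in Z$, then the Wilson orbit of $(a_i,-2)$ is a $Z$-orbit. The latter spirals onto $\cO_1$, so it meets $E - \{p_1\}$ in points converging to $p_1$. By (K3), there are therefore $Z$-orbits of radius $2+\rho$ with $\rho > 0$ arbitrarily small.

Let $O$ be one of these, let $K \geq 1$, and consider the segment
$$I = \{(\rho,u) \mid K\rho \leq u \leq 2K\rho\} \subset E$$
near $p_1$. The orbit $O$ meets $I$ at the points where $P$ has a given value modulo $2\pi$. By Lemma~\ref{lem-P}, these points cut $I$ into intervals of length $\lesssim K^2\rho^2$. Each of them gives a $Z$-orbit starting at $(R,\Theta)$, which crosses the annulus $\{z=0\}$ at radius $2+R$ and at angle
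$$H(u) = \Theta(\rho,u) + T_0(R(\rho,u)) .$$
For $K$ large and then $\rho$ small, Lemma~\ref{lem-R} gives $R \asymp \rho$ and $R_u \asymp K\rho$ on $I$. Hence by Lemma~\ref{lem-P},
$$-H' = -\Theta_u - T_0'(R)\, R_u \asymp K/\rho ,$$
with constants independent of $K$ and $\rho$. So $H$ varies by $\gtrsim K^2$ over $I$, but only by $\lesssim K^3\rho$ over each of the small intervals.

Fix $K$ so that the first variation exceeds $2\pi$, and let $\rho \to 0$. We see that the closure of the union of the $Z$-orbits contains the circle $\{r=2,\ z=0\}$. This closure is invariant under the Wilson flow, so it contains $\cR$. Each point of $\cR - \sigma(D)$ has a neighborhood contained in $\mW'$, so $\tau(\cR - \sigma(D)) \subset Z$. Therefore $\fM \subset Z$.
\end{proof}

\section{Infinite lineages}\label{sec-infinite}

This section is devoted to the one remaining type of point.

\begin{prop}\label{prop-infinite}
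If $y \in \mW'$ has infinite lineage, then $\tau(y) \in \fM$.
\end{prop}

Suppose that $\tau(y) \notin \fM$, and let $(q_k)$ be the lineage of $y$. Define
$$F = \{q \in L \mid r(q) > 2,\ \tau(q,-2) \in \fM\} .$$
Then $F$ contains $\Gamma - \{a_1,a_2\}$, and Lemma~\ref{lem-shortcut} shows that
\begin{equation}\label{eq-invariance}
S(q) \in F \ \Longrightarrow \ q \in F .
\end{equation}
By Lemma~\ref{lem-lineage}, the distance $d_k$ from $q_k$ to $F$ is positive for every $k$.

From now on $k$ is sufficiently large, and $o(1)$ refers to $k \to \infty$. Then $x_k = \sigma^-(q_k)$ is close to a special point, which may depend on $k$, and we use the coordinates of Section~\ref{sec-estimates} there. Set $\rho_k = r(q_k) - 2$, so that $x_k = (\rho_{k+1},u_k)$, and set $\delta_k = \delta(x_k)$. As $\rho_k = R(x_k)$, Lemma~\ref{lem-R} gives
\begin{equation}\label{eq-scales}
\rho_k \asymp \rho_{k+1} + u_k^2 , \qquad \rho_{k+1} \leq \delta_k \leq |x_k| \lesssim \sqrt{\rho_k} .
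\end{equation}

The distance $d_k$ may shrink quickly. We will show that a second distance $e_k$, measured along arcs which are nearly tangent to the circles $r = const.$, usually grows by more.

\begin{lemma}\label{lem-d}
$d_{k+1} \gtrsim \delta_k^2\, |x_k|^{-2}\, d_k$.
\end{lemma}

\begin{proof}
The map $\sigma^-$ is bi-Lipschitz, and $\Gamma \subset \overline{F}$. So there is $t \asymp d_k$ with $t \leq \delta_k/2$, such that the square $B = \{|x - x_k| \leq t\}$ misses $\sigma^-(F)$. By \eqref{eq-invariance}, $b(B)$ misses $F$.

On $B$ we have $-P_u \asymp |x_k|^{-2}$ and $|P_\rho| \lesssim \delta_k^{-2}$. Let $t' = c\, t\, \delta_k^2 |x_k|^{-2}$, where $c > 0$ is a small constant. Starting from $x_k$, a change of at most $t'$ in $\rho$ changes $P$ by $\lesssim c\, t\, |x_k|^{-2}$. A further change of $\pm t$ in $u$ changes $P$ by $\gtrsim t\, |x_k|^{-2}$, in opposite directions. By the Intermediate Value Theorem, $b(B)$ contains all points within $t'$ of $b(x_k) = q_{k+1}$. Thus $d_{k+1} \geq t'$.
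\end{proof}

\begin{defn}
A \emph{free arc} at $q_k$ of size $e$ is a $C^1$ graph $\rho = \vp(\theta)$, for $|\theta - \theta(q_k)| < e$, which passes through $q_k$, misses $F$, and satisfies $|\vp'| \leq \rho_k^{0.7}$. Let $e_k$ be the supremum of the sizes of the free arcs at $q_k$.
\end{defn}

Any exponent strictly between $2/3$ and $3/4$ would do in place of $0.7$.

\begin{lemma}\label{lem-bounds}
$d_k \leq e_k \lesssim \sqrt{\rho_k}$.
\end{lemma}

\begin{proof}
A constant function $\vp$ gives the first inequality. For the second, consider the curve $u \mapsto (R(0,u),\Theta(0,u))$, which lies in $F$ for $u > 0$. By Lemma~\ref{lem-R}, it goes from $\rho = 0$ to $\rho = 2\rho_k$ while $u \lesssim \sqrt{\rho_k}$. By \eqref{eq-scales}, this part of it lies in a sector $|\theta - \theta(q_k)| \leq C\sqrt{\rho_k}$. Within that sector, a free arc satisfies $|\vp - \rho_k| \leq C\rho_k^{1.2} < \rho_k$. A free arc of size greater than $C\sqrt{\rho_k}$ would therefore cross the curve.
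\end{proof}

Call the index $k$ \emph{exceptional} if $u_k < 0$ and $\rho_{k+1} \leq \rho_k^2$.

\begin{lemma}\label{lem-e}
If $k$ is not exceptional, then $e_{k+1} \gtrsim |x_k|\, \delta_k^{-2}\, e_k$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the image under $\sigma^-$ of a free arc at $q_k$ of size $e$. By Lemma~\ref{lem-bounds}, $\gamma$ lies within $o(1)$ of the special point. Along $\gamma$ we have $dR = \vp'\, d\Theta$, that is,
$$d\rho = -s\, du , \qquad s = \frac{R_u - \vp'\, \Theta_u}{R_\rho - \vp'\, \Theta_\rho} = o(1) .$$
Then $|d\Theta| \asymp |du|$, so $\gamma$ is a graph over an interval of values of $u$, which extends $\gtrsim e$ on each side of $u_k$.

Let $\gamma'$ be the component containing $x_k$ of the intersection of $\gamma$ with the box
$$B = \{ |\rho - \rho_{k+1}| \leq \rho_{k+1}/2 ,\ |u - u_k| \leq \delta_k/2 \} .$$
On $B$ we have $\rho \asymp \rho_{k+1}$, $|x| \asymp |x_k|$ and $\delta(x) \asymp \delta_k$. By \eqref{eq-scales} we also have $\rho_k \lesssim \rho + u^2$, so that $|\vp'| \lesssim \rho^{0.7} + |u|^{1.4}$. Lemma~\ref{lem-R} now gives, on $\gamma'$,
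\begin{equation}\label{eq-slope}
s = (\alpha + o(1))\, u + O(\rho^{0.7}) .
\end{equation}

\emph{Expansion.} Set $w = |x|^{-2} + \max\{u,0\}\, \rho^{-2}$. Comparing $u$ with $\rho$ shows that $w \geq |x|\, \delta(x)^{-2}$. Comparing $u$ with $\rho^{2/3}$ shows that $w \geq \rho^{-4/3}$ when $u > 0$. By Lemma~\ref{lem-P} and \eqref{eq-slope}, along $\gamma'$,
$$-\frac{dP}{du} = -P_u + s P_\rho = -(1+o(1))\, P_u + (\alpha + o(1))\, u\, \omega + O(\rho^{0.7} \omega) .$$
The first two terms are non-negative, and their sum is $\asymp w$. The last term vanishes for $u \leq 0$, and it is $O(\rho^{-1.3}) = o(w)$ for $u > 0$. Thus
\begin{equation}\label{eq-expansion}
-\frac{dP}{du} \asymp w \gtrsim |x_k|\, \delta_k^{-2} .
\end{equation}

\emph{Slope.} By \eqref{eq-slope} and \eqref{eq-expansion}, $|d\rho/dP| \lesssim |u|/w + o(\rho^{0.7})$. Where $u > 0$, we have $|u|/w \leq \rho^2$. Where $u \leq 0$, we have $|u|/w \leq |x|^3 = \delta(x)^3 \lesssim \delta_k^3$. Moreover $\delta_k \lesssim \rho_{k+1}^{1/4}$. Indeed, either $u_k \geq 0$ and $\delta_k = \rho_{k+1}$, or $\rho_k^2 < \rho_{k+1}$ and \eqref{eq-scales} applies. In all cases $|u|/w \lesssim \rho^{3/4}$, and hence
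\begin{equation}\label{eq-newslope}
|d\rho/dP| \leq \rho_{k+1}^{0.7} .
\end{equation}
So $b(\gamma')$ is a graph through $q_{k+1}$ with the slope required of a free arc, and it misses $F$ by \eqref{eq-invariance}.

\emph{Size.} Follow $\gamma'$ from $x_k$ in either direction. If it runs to the end of $\gamma$, then $P$ varies by $\gtrsim |x_k| \delta_k^{-2} e$, by \eqref{eq-expansion}. If it reaches $|u - u_k| = \delta_k/2$, then $P$ varies by $\gtrsim |x_k|/\delta_k \geq 1$. If it reaches $|\rho - \rho_{k+1}| = \rho_{k+1}/2$, then $P$ varies by at least $\rho_{k+1}^{0.3}/2$, by \eqref{eq-newslope}. Therefore
$$e_{k+1} \gtrsim \min \big\{ |x_k|\, \delta_k^{-2}\, e ,\ \rho_{k+1}^{0.3} \big\} .$$
Lemma~\ref{lem-bounds} gives $e_{k+1} = o(\rho_{k+1}^{0.3})$, so the minimum is the first term. Now let $e \to e_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-infinite}]
Define $N_k$ by $d_k e_k = \rho_k^{N_k}$. By Lemma~\ref{lem-bounds}, $d_k e_k \lesssim \rho_k$. So $d_k e_k \to 0$, and $N_k \geq 1/2$ for large $k$.

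If $k$ is not exceptional, Lemmas~\ref{lem-d} and \ref{lem-e} give $d_{k+1} e_{k+1} \gtrsim d_k e_k / |x_k|$. As $|x_k| \to 0$, we obtain
\begin{equation}\label{eq-monotone}
d_{k+1} e_{k+1} \geq d_k e_k , \qquad \text{and hence} \qquad N_{k+1} \leq N_k .
\end{equation}

If $k$ is exceptional, then $\delta_k = |x_k|$, so $d_{k+1} \gtrsim d_k$ by Lemma~\ref{lem-d}. Using both inequalities of Lemma~\ref{lem-bounds},
$$d_{k+1} e_{k+1} \geq d_{k+1}^2 \gtrsim d_k^2 \gtrsim (d_k e_k)^2/\rho_k = \rho_k^{2N_k - 1} .$$
For large $k$ this yields $d_{k+1} e_{k+1} \geq \rho_k^{2N_k - 1/2} \geq \rho_{k+1}^{N_k - 1/4}$. Thus $N_{k+1} \leq N_k - 1/4$.

Since $N_k \geq 1/2$, only finitely many indices are exceptional. By \eqref{eq-monotone}, the positive sequence $d_k e_k$ is then eventually non-decreasing. This contradicts $d_k e_k \to 0$.
\end{proof}

\section{The minimal set}\label{sec-proof}

We now combine the three propositions.

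\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Proposition~\ref{prop-root}, no point of $\Omega$ has a root. Lemma~\ref{lem-lineage}(1) and Proposition~\ref{prop-infinite} then show that $\Omega \subset \fM$.

By Lemma~\ref{lem-shortcut}, the forward orbit of $\tau(a_1,-2)$ never leaves $\mK$. Its limit set is compact, invariant and non-empty, so minimal sets exist. Let $\Sigma$ be any one of them, so that $\Sigma \subset \Omega$, and choose $x \in \mW'$ with $\tau(x) \in \Sigma$.

If $x$ has infinite lineage, then $\Sigma$ contains the points $\tau(q_k,-2)$, and these accumulate on some $\tau(a_i,-2) = \tau(p_i)$. Otherwise $x$ has Reeb type. Then by Lemmas~\ref{lem-lineage} and \ref{lem-shortcut}, $\Sigma$ contains $\tau(O \cap \mW')$ for a Wilson orbit $O \subset \cR$. This orbit is periodic or spirals onto $\cO_2$, so the closure of $O \cap E$ contains a special point. In both cases $\Sigma$ contains $\tau(p_1)$ or $\tau(p_2)$, and Proposition~\ref{prop-density} gives $\fM \subset \Sigma$. Hence
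$$\Sigma \subset \Omega \subset \fM \subset \Sigma ,$$
which also shows that $\Sigma$ is unique.
\end{proof}

The proof also describes the complement of the minimal set: it consists exactly of the points which have a root.

\end{document}
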